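# Iterative Methods for Corrupted Systems of Linear Equations with Arbitrary Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantile-based iterative methods solve a corrupted linear system when the matrix resembles a Gaussian one and few equations are wrong. We give iterative methods that need neither condition.

First, for every matrix, if the correct rows carry more than half of the energy in each direction, the solution can be computed with polylogarithmically many ordinary least-squares solves with that same matrix. The constant one half is optimal.

Second, suppose that each equation is correct only with probability $\alpha>0$ and that the rows are chosen adversarially. A row-action method narrows the true right-hand side to $\lfloor 1/\alpha\rfloor$ candidates, the fewest possible, on all but polynomially many rows.

Third, for every row distribution with a bounded density, we list-decode the solution vector in polynomial time for fixed $\alpha$. Given an unlabeled sample of rows, this holds even if whole equations are forged. Earlier list-decoding algorithms required a sum-of-squares certificate of anti-concentration.

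## 1 Introduction

Large overdetermined linear systems often contain equations that are simply wrong. A detector fails, a packet is damaged or a participant lies, and the resulting error can have any size. The task is to recover $x^*\in\mathbb R^n$ from a matrix $A\in\mathbb R^{m\times n}$ and a vector $b$ that agrees with $Ax^*$ only on an unknown set $T$ of rows.

When every equation is correct, the randomized Kaczmarz method (RK) works for every matrix of full column rank. Each step costs $O(n)$ operations, and by [SV09],

$$\mathbb E\|x_j-x^*\|^2\le(1-\kappa^{-2})^j\|x_0-x^*\|^2,\qquad \kappa=\|A\|_F/\sigma_{\min}(A).\tag{1}$$

Haddock, Needell, Rebrova and Swartworth [HNRS20] used quantiles of the residual to make RK and stochastic gradient descent tolerate a small constant fraction of corruptions. Their rows must be independent, isotropic and sub-Gaussian, with entries of bounded density. They asked what can be proved for Bernoulli matrices, for structured matrices, and under a deterministic condition on $A$. These questions matter because the matrices of tomography and network problems are sparse and far from Gaussian.

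We address the broader question of whether a corrupted system can be solved for an arbitrary matrix, and at what cost. Below a threshold of one half, corruption costs only logarithmic factors over least squares. Beyond that threshold the answer need not be unique, but a list of optimal size can still be computed in polynomial time. Our methods are different from those of [HNRS20], and we make no new claim about their QuantileRK method.

### 1.1 Organization

Section 1.2 states the results, Section 1.3 compares them with earlier work, and Section 1.4 fixes notation. The methods appear in Section 2 and the proofs in Section 3. Section 4 treats inexact solves and running time, and Section 5 lists open questions.

### 1.2 Contributions

We use two models. The first is deterministic.

**Assumption 1.** For some $\gamma\in(0,\frac12]$, the set $T$ satisfies $\|A_Tx\|^2\ge(\frac12+\gamma)\|Ax\|^2$ for all $x$.

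The second is a streaming model.

**Assumption 2.** The vector $x^*$ is fixed and $\|x^*\|\le1$. Equations $(a_t,b_t)$ with $\|a_t\|=1$ arrive one at a time. Conditionally on $a_1,b_1,\dots,a_{t-1},b_{t-1},a_t$, we have $b_t=\langle a_t,x^*\rangle$ with probability at least $\alpha$.

In Assumption 2, an adversary may choose the rows and the wrong values adaptively. Any known bound on $\|x^*\|$ can be scaled to $1$. Given $\alpha\in(0,1]$, we write

$$k=\lfloor1/\alpha\rfloor,\qquad \rho=\alpha(k+1)-1\in(0,1],\qquad N=\binom{n+k}{k}.$$

#### 1.2.1 Main tools

A quantile sets one scale for all residuals. On a general matrix, each row needs its own scale. Lemma 1 shows that Cauchy weights give a descent direction when these scales are the diagonal of a suitable positive semidefinite matrix.

For larger corruption rates, we keep an ellipsoid around the vector of monomials of $x^*$ of degree at most $k$. Each equation contracts the ellipsoid in $k+1$ dimensions at rate $\alpha$ and expands it in one dimension at rate $1$. The volume falls because $\alpha(k+1)>1$. Meanwhile the quadratic form of the ellipsoid, evaluated at the true vector, is a supermartingale (Lemma 3 and Section 3.3).

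#### 1.2.2 Main results

**Theorem 1.** Let $A$ be any matrix and let $T$ satisfy Assumption 1. Let $b$ and $x^*$ be arbitrary, put $\xi=(b-Ax^*)_T$, and let $R\ge\|Ax^*\|$. With probability at least $1-\delta$, the iterates of Method 1 satisfy

$$\|A(x_j-x^*)\|\le(1-\gamma^2/4)^{j/2}R+13\gamma^{-3/2}\|\xi\|\qquad\text{for all }j\ge0.$$

Iteration $j$ uses $O\big(\gamma^{-5}\log^3\frac{m(j+1)}{\gamma\delta}\big)$ least-squares solves with the matrix $A$, and $O(m)$ further operations per solve.

The constant $\frac12$ cannot be lowered, as $A=(1,1)^\top$ and $b=(0,1)^\top$ show. Least absolute deviations can fail under Assumption 1, for example when $A=(2,1,1,1)^\top$ and $T=\{1\}$.

**Corollary 1.**

(a) Let $A$ be any matrix with leverage scores at most $\mu$. Suppose each row is left out of $T$ independently with probability $\beta<\frac12$. Then Assumption 1 holds with $\gamma=(1-2\beta)/4$, except with probability $n\exp(-(1-2\beta)^2/(32\mu))$.

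(b) Let the rows be independent, mean zero and isotropic, with sub-Gaussian norm at most $K$. This includes Bernoulli rows. If $m\ge C_Kn$, then with probability at least $1-4e^{-c_Km}$, Assumption 1 holds with $\gamma=\frac14$ for all $T$ with $|T|\ge(1-c_K)m$.

(c) Let $A$ have unit rows and full column rank. Suppose Assumption 1 holds, $\xi=0$ and $\|x^*\|\le1$. Then $x^*$ can be found to accuracy $\varepsilon$, with probability $1-\delta$, in $n\kappa^2\log(1/\varepsilon)$ operations, up to a factor polynomial in $1/\gamma$, $\log(\kappa/\delta)$ and $\log\log(1/\varepsilon)$.

Up to that factor, part (c) matches the cost (1) of RK on an uncorrupted system. The next two theorems allow any corruption rate below one.

**Theorem 2 (streaming setting).** Let Assumption 2 hold, and let $\varepsilon,\delta\in(0,\frac12]$. On seeing $a_t$, Method 2 either abstains or announces a list of at most $k$ numbers. On a stream of any length, it abstains at most

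$$O\Big(kN\rho^{-2}\log\frac1{\rho\varepsilon\delta}\Big)$$

times. With probability at least $1-\delta$, every announced list contains a number within $\varepsilon$ of $\langle a_t,x^*\rangle$.

For a corruption rate $\beta<\frac12$ we have $k=1$, $N=n+1$ and $\rho=1-2\beta$. The method then predicts a single value, and no condition number appears in the bound.

**Theorem 3 (matrix setting).** Let $\tau,\varepsilon,\delta\in(0,\frac12]$ and $m/\log m\ge CN^4\tau^{-2}\log(2k/\delta)$. Let all rows be unit vectors, let $\|x^*\|\le1$, and let the equations in $T$ be correct. Each of the following holds with probability at least $1-\delta$, against an adversary who sees everything.

(a) Let $A$ be any fixed matrix, and let $T$ contain each index independently with probability $\alpha$. The adversary chooses $b$ outside $T$. For all but $\tau m/\rho$ rows, Method 3 returns a list of at most $k$ numbers, one of which is within $\varepsilon$ of $\langle a_i,x^*\rangle$. It takes $\mathrm{poly}(m,\log(1/\varepsilon))$ operations.

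(b) Let $\mathcal D$ be any distribution on the sphere with density at most $B$ relative to the uniform measure. Let $T$ consist of $\lceil\alpha m\rceil$ equations whose rows are independent draws from $\mathcal D$. The adversary chooses the other rows, their right-hand sides and the order of the equations. Take $\tau=\rho/2$, and give Method 3 a reference sample of $m$ independent draws from $\mathcal D$. It returns at most $k$ vectors, one of which is within $\varepsilon$ of $x^*$. It takes $\mathrm{poly}(m,\log(B/\varepsilon))$ operations.

The number of equations depends on neither $\varepsilon$ nor $B$, and $B$ may be exponentially large. The reference sample need not be independent of the equations. Thus, if all rows come from an unknown $\mathcal D$ and only $b$ is corrupted, at positions independent of $A$, then $A$ is its own reference sample.

**Remark 1.** The list size is optimal. If each $b_t$ is the response of one of $k$ fixed vectors, chosen uniformly, then each of them is a valid $x^*$.

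Recovering a short list of *vectors* requires some condition on the rows. Suppose the rows are coordinate vectors and $b_t$ is uniform on $\{0,n^{-1/2}\}$. Then all $2^n$ vectors in $\{0,n^{-1/2}\}^n$ satisfy Assumption 2 with $\alpha=\frac12$.

### 1.3 Related Works

**Quantile methods.** Steinerberger [Ste23] gave a deterministic criterion for QuantileRK. It involves the smallest singular value over all row subsets of a given size. That quantity vanishes once some column has few nonzero entries, whereas Assumption 1 concerns only the actual set $T$. Recent work treats streaming Massart noise [BCC+26] and averaging under dense noise [SR26]. Hard-thresholding methods [BJK15] also use conditions on all subsets of a given size.

**Convex decoding.** Linear programming corrects a constant fraction of errors for random matrices [CT05]. For Gaussian matrices and adversarial positions its threshold is about $0.239$ [DMT07], which Assumption 1 does not reach. Our constant $\frac12$ is optimal over all matrices, and not for each individual matrix.

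The closest work to Theorem 1 is that of Chen, Koehler, Moitra and Yau [CKMY21]. They use a spectral condition of the form of Assumption 1 to handle arbitrary covariates and random corruptions at any rate below $\frac12$, by solving semidefinite programs. Diakonikolas, Park and Tzamos [DPT21] obtain exact recovery in that range by rescaling the data and solving linear programs. Polynomial-time recovery below one half was therefore known. Theorem 1 reaches the same threshold at essentially the cost of least squares.

**List-decodable regression.** Karmalkar, Klivans and Kothari [KKK19] and Raghavendra and Yau [RY20] handle a majority of forged equations when the row distribution has a sum-of-squares certificate of anti-concentration. Efficient certificates were first found for Gaussian and similar rotation-invariant laws. Quasi-polynomial ones are known for some further families [BKR+24].

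Those algorithms need no reference sample. Theorem 3(b) needs one when rows are forged, but it needs no certificate. To our knowledge, Theorems 2 and 3(a) are the first efficient guarantees for arbitrary rows when a majority of the right-hand sides take adversarial values. The statistical query lower bound of [DKP+21] suggests that the exponent of $n$ in Theorem 3(b) must grow with $1/\alpha$.

**Borrowed techniques.** Method 1 uses matrix multiplicative weights with random sketches [AK07], which were applied to robust estimation in [DHL19]. Methods 2 and 3 combine three ideas:

- the ellipsoid method;
- polynomial lifting and root finding [Sud97, VMS05];
- the trace comparison behind Tyler's estimator and robust subspace recovery [Tyl87, HM13, Zha16].

Counting abstentions follows [LLW08].

### 1.4 Notation and Definitions

The letters $c,C$ denote positive absolute constants, and subscripts show other dependencies. We write $\circ$ for the entrywise product and $\langle X,Y\rangle=\operatorname{tr}(XY)$ for symmetric matrices. We count arithmetic operations on real numbers. Eigenvectors of $(k+1)\times(k+1)$ matrices and roots of polynomials of degree at most $k$ are treated as available.

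Let $P$ be the orthogonal projection onto the range of $A$. Applying $P$ is one least-squares solve, and the leverage scores are the numbers $P_{ii}$. In Method 1 we assume $m>n$, appending zero rows if necessary.

Let $\phi(x)\in\mathbb R^N$ have coordinates $\sqrt{|\nu|!/\nu!}\;x^\nu$, indexed by multi-indices with $|\nu|\le k$. Put $\phi^*=\phi(x^*)$ and $v(z)=(1,z,\dots,z^k)^\top$. Let $V_a$ be the $(k+1)\times N$ matrix whose row $j$, for $0\le j\le k$, is the degree-$j$ block of $\phi(a)$ padded with zeros. For $\|a\|=1$ and $\|x^*\|\le1$,

$$V_a\phi(x)=v(\langle a,x\rangle),\qquad V_aV_a^\top=I,\qquad\|\phi^*\|^2\le k+1.$$

Given a positive definite $J\in\mathbb R^{N\times N}$, define

$$C_a=V_aJ^{-1}V_a^\top,\qquad G_a=V_a^\top C_a^{-1}V_a,\qquad H_{a,b}=\frac{V_a^\top C_a^{-1}v(b)v(b)^\top C_a^{-1}V_a}{v(b)^\top C_a^{-1}v(b)}.$$

For a parameter $\Lambda\ge1$, call $a$ *resolved* if $\lambda_{\min}(C_a)<1/\Lambda$. Let $p$ be a unit eigenvector for $\lambda_{\min}(C_a)$. Then $\mathrm{List}(a)$ is the set of real parts of the roots of the polynomial $p(z)=p^\top v(z)$. It has at most $k$ elements.

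## 2 Proposed Methods

Method 1 takes weighted residual steps. Its inner loop finds a scale $s_i$ for each row, and it raises the scales in directions that currently receive less than half of the weight.

> **Method 1: CauchyLS**$(A,b,\gamma,R)$
>
> Set $x_0=0$ and $\ell=\lceil64\gamma^{-2}\log m\rceil$. For $j=0,1,\dots$:
>
> 1. Set $\sigma_j^2=(1-\gamma^2/4)^jR^2$, $r=b-Ax_j$ and $L_1=0$.
> 2. For $t=1,\dots,\ell$:
>    - Let $\Sigma_t=\sigma_j^2Pe^{L_t}P/\operatorname{tr}e^{L_t}$. Using Lemma 2, compute $s\ge0$ with $\|s-\operatorname{diag}\Sigma_t\|_1\le\gamma\sigma_j^2/8$.
>    - Set $(w_t)_i=s_i/(s_i+r_i^2)$, with $0/0=1$.
>    - Set $D_t=\operatorname{diag}(\frac12-w_t)$ and $L_{t+1}=L_t+\frac\gamma4PD_tP$.
> 3. Set $x_{j+1}=x_j+\gamma A^\dagger(\bar w\circ r)$, where $\bar w=\frac1\ell\sum_tw_t$.

The matrices $L_t$ and $\Sigma_t$ are never formed. Only the diagonal sum of the $D_t$ is stored.

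The other two methods update the matrix $J$. All objects of Section 1.4 refer to its current value.

> **Method 2: LiftedStream**$(\alpha,\Lambda)$
>
> Set $J=I$. For $t=1,2,\dots$:
>
> 1. If $a_t$ is resolved, announce $\mathrm{List}(a_t)$.
> 2. Otherwise abstain, read $b_t$, and set $J\leftarrow J+\frac\rho4(\alpha G_{a_t}-H_{a_t,b_t})$.

> **Method 3: LiftedBatch**$(A,b,\tilde a_1,\dots,\tilde a_m,\alpha,\tau,\Lambda)$
>
> Set $J=I$, $\eta=\tau/24$ and $\zeta=\tau/(8N)$. For $j=1,2,\dots$:
>
> 1. Set $\displaystyle M=\frac1m\Big(\alpha\sum_{\tilde a_i\text{ unresolved}}G_{\tilde a_i}-\sum_{a_i\text{ unresolved}}H_{a_i,b_i}\Big)$.
> 2. If $\operatorname{tr}(J^{-1}M)\le\tau$, stop.
> 3. Set $J\leftarrow(1-\eta\zeta)(J+\eta M)+j^{-2}I$.

For Theorem 3(a), the reference rows are $\tilde a_i=a_i$, and the output is $\mathrm{List}(a_i)$ for each resolved row. For Theorem 3(b), Lemma 7 turns the final lists into vectors. The values of $\Lambda$ are given in the proofs.

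## 3 Theoretical Results

### 3.1 Theoretical Foundations

#### 3.1.1 Auxiliary results: Cauchy weights

**Lemma 1.** Let Assumption 1 hold. Let $e$ lie in the range of $A$, and let $r$ satisfy $(r-e)_T=\xi$. Let $\Sigma=P\Sigma P\succeq0$ and $s\ge0$. Put $w_i=s_i/(s_i+r_i^2)$ and $D=\operatorname{diag}(\frac12-w)$. Then $\|w\circ r\|^2\le\|s\|_1/4$, and

$$2\langle w\circ r,e\rangle\ge\gamma\|e\|^2+\langle D,\Sigma-ee^\top\rangle-\|s-\operatorname{diag}\Sigma\|_1-\|\xi\|^2.$$

*Proof.* We have $w_ir_i^2=(1-w_i)s_i$, so $(w_ir_i)^2=w_i(1-w_i)s_i\le s_i/4$. This gives the first claim.

The scalar identity $(s+r^2)(s+e^2)-s(e-r)^2=(s+re)^2$ gives $w_i(e_i-r_i)^2\le s_i+e_i^2$ for every $i$. For $i\in T$ we also have $w_i(e_i-r_i)^2\le\xi_i^2$. Let $\chi_i$ be the indicator of $i\notin T$. Summing over $i$ gives

$$\sum_i\big(w_ie_i^2-2w_ir_ie_i+(1-w_i)s_i\big)\le\|\xi\|^2+\sum_i\chi_i(s_i+e_i^2).$$

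Equivalently,

$$2\langle w\circ r,e\rangle\ge\sum_i(\tfrac12-\chi_i-D_{ii})e_i^2+\sum_i(\tfrac12-\chi_i+D_{ii})s_i-\|\xi\|^2.$$

The coefficient of $s_i$ lies in $[-1,1]$, so replacing $s_i$ by $\Sigma_{ii}$ costs at most $\|s-\operatorname{diag}\Sigma\|_1$. Assumption 1 gives $\sum_i(\frac12-\chi_i)e_i^2\ge\gamma\|e\|^2$. Applied to the eigenvectors of $\Sigma$ with nonzero eigenvalue, it also gives $\sum_i(\frac12-\chi_i)\Sigma_{ii}\ge0$. ∎

**Lemma 2.** The vector $s$ in Method 1 can be computed, with failure probability $\delta'$, using $O(\gamma^{-3}\log m\,\log(m/\delta'))$ applications of $P$.

*Proof.* Write $L=L_t$ and $\sigma=\sigma_j$. Let $\Omega$ be a fresh $m\times q$ standard Gaussian matrix with $q=\lceil C\gamma^{-2}\log(m/\delta')\rceil$. Put $Z=e^{L/2}\Omega$ and

$$s_i=\sigma^2\,\|\text{row}_i(PZ)\|^2/\|Z\|_F^2.$$

The squared row norms of $PZ$ and $Z$ are $\chi^2_q$ variables multiplied by $(Pe^LP)_{ii}$ and $(e^L)_{ii}$ respectively. With probability $1-\delta'$, all $2m$ of them are within a factor $1\pm\gamma/40$ of their means. Since $\operatorname{tr}\Sigma_t\le\sigma^2$, we then have $\|s-\operatorname{diag}\Sigma_t\|_1\le\gamma\sigma^2/16$.

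Changing $Z$ and $PZ$ by at most $c\gamma\|Z\|_F$ in Frobenius norm changes $s$ by at most $\gamma\sigma^2/16$ in $\ell_1$. Now $\|L\|\le\lambda:=\gamma\ell/8=O(\gamma^{-1}\log m)$, and $\|Z\|_F\ge e^{-\lambda/2}\|\Omega\|_F$. It therefore suffices to approximate $e^{L/2}$ within $c\gamma e^{-\lambda/2}$ in operator norm. A Taylor polynomial of degree $O(\gamma^{-1}\log m)$ does this, and each product of $L$ with a vector takes two applications of $P$. ∎

#### 3.1.2 Auxiliary results: the lifted ellipsoid

**Lemma 3.** Let $J\succ0$, let $a$ be a unit vector, and put $z=\langle a,x^*\rangle$.

(i) The matrix $J^{-1/2}G_aJ^{-1/2}$ is an orthogonal projection of rank $k+1$. The matrix $J^{-1/2}H_{a,b}J^{-1/2}$ is the orthogonal projection onto a line in its range.

(ii) If $a$ is unresolved, then $\operatorname{tr}G_a\le(k+1)\Lambda$ and

$$0\le\phi^{*\top}(G_a-H_{a,b})\phi^*\le\Lambda\|v(z)-v(b)\|^2.$$

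*Proof.* The matrix $W=C_a^{-1/2}V_aJ^{-1/2}$ has orthonormal rows. Let $u$ be the unit vector along $C_a^{-1/2}v(b)$. The two matrices in (i) are $W^\top W$ and $W^\top uu^\top W$.

For (ii), we have $\operatorname{tr}G_a=\operatorname{tr}C_a^{-1}$ and $\|C_a^{-1}\|\le\Lambda$. The quadratic form is the squared distance from $C_a^{-1/2}v(z)$ to the line through $u$. That line contains $C_a^{-1/2}v(b)$. ∎

**Lemma 4.** Suppose $\log\det J\ge jh$ and $\operatorname{tr}J\le3N+j\Lambda$, where $0<h\le\Lambda/3$. Then $j\le2Nh^{-1}\log(2\Lambda/h)$.

*Proof.* Put $u=jh/N$. The inequality of arithmetic and geometric means gives

$$e^u\le3+\Lambda u/h\le(\Lambda/h)(1+u)\le(2\Lambda/h)e^{u/2}.\qquad∎$$

**Lemma 5.** Let $\varepsilon\le1$. If $\phi^{*\top}J\phi^*\le\Phi$ and $\lambda_{\min}(C_a)<(\varepsilon/3)^{2k}/\Phi$, then $\mathrm{List}(a)$ contains a number within $\varepsilon$ of $z=\langle a,x^*\rangle$.

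*Proof.* By Cauchy–Schwarz,

$$p(z)^2=(p^\top V_a\phi^*)^2\le(p^\top C_ap)\,\Phi<(\varepsilon/3)^{2k}.$$

Let $p$ have leading coefficient $c_0$ and complex roots $z_i$. Suppose that $|z-z_i|\ge\varepsilon$ for every $i$. Since $|z|\le1$, we have $1+|z_i|\le2+|z-z_i|\le3|z-z_i|/\varepsilon$. Hence

$$1\le\|p\|_1\le|c_0|\prod_i(1+|z_i|)\le(3/\varepsilon)^k|p(z)|<1,$$

a contradiction. ∎

#### 3.1.3 Auxiliary results: from values to vectors

**Lemma 6.** Let $F\neq0$ be a homogeneous polynomial of degree $d\ge1$, and let $\|F\|_\infty$ be the maximum of $|F|$ on the sphere. For $u$ uniform on the sphere and $\theta>0$,

$$\Pr\big(|F(u)|\le\theta^d\|F\|_\infty\big)\le2(nd^2\theta^2)^{1/3}.$$

*Proof.* Let $u_0$ maximize $|F|$. Write $u=g/\|g\|$, where $g=tu_0+g'$ is standard Gaussian and $g'\perp u_0$. For fixed $g'$, the function $t\mapsto F(g)$ is a polynomial of degree $d$ with leading coefficient $F(u_0)$.

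If the event occurs and $\|g\|\le Q$, then $t$ lies within $\theta Q$ of the real part of one of the $d$ roots. This has probability at most $d\theta Q$. Also $\Pr(\|g\|>Q)\le n/Q^2$. Take $Q=(n/(d\theta))^{1/3}$. ∎

**Lemma 7.** Suppose that for every unit vector $a$, the set $\mathrm{List}(a)$ contains a number within $\varepsilon'$ of $\langle a,x^*\rangle$. From at most $2n$ lists and $\mathrm{poly}(n,k)$ operations, one can compute at most $k$ vectors, one of which is within $27^{k^4n}\varepsilon'$ of $x^*$.

*Proof.* We first find a direction that separates given vectors. For unit vectors $u_1,\dots,u_q$, form $a'=\sum_i\pm3^{-i}u_i$. Choose the $i$th sign to agree with the inner product of $u_i$ and the preceding partial sum. Then $|\langle a',u_i\rangle|\ge3^{-i}/2$ and $\|a'\|\le\frac12$. So $a=a'/\|a'\|$ satisfies $|\langle a,u_i\rangle|\ge3^{-q}$ for all $i$.

We now build sets $Y_j\subset\mathbb R^j$ of size at most $k$. Each contains a point within $\varepsilon_j=27^{k^4(j-1)}\varepsilon'$ of $(x_1^*,\dots,x_j^*)$. Let $Y_1$ be the list of the first coordinate vector.

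Given $Y_j$, let $Y$ be its product with the list of coordinate vector $j+1$. Then $|Y|\le k^2$, and some $y^\circ\in Y$ has error at most $\varepsilon_j+\varepsilon'$. By the first paragraph, there is a unit vector $a\in\mathbb R^{j+1}$ with

$$|\langle a,y-y'\rangle|\ge3^{-k^4}\|y-y'\|\qquad\text{for all }y,y'\in Y.$$

For each $z\in\mathrm{List}(a)$, put into $Y_{j+1}$ a point $y\in Y$ minimizing $|\langle a,y\rangle-z|$. For the accurate $z$ we have $|\langle a,y^\circ\rangle-z|\le\varepsilon_j+2\varepsilon'\le3\varepsilon_j$. The chosen $y$ therefore satisfies $|\langle a,y-y^\circ\rangle|\le6\varepsilon_j$. Its error is at most $(2+6\cdot3^{k^4})\varepsilon_j\le\varepsilon_{j+1}$. ∎

### 3.2 Analysis of the CauchyLS method

**Roadmap.** Lemma 1 gives descent apart from the term $\langle D,\Sigma-ee^\top\rangle$, which involves the unknown error $e$. The inner loop makes the average of this term almost nonnegative for all $\|e\|\le\sigma_j$ at once. Induction then keeps the error below $\sigma_j$.

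*Proof of Theorem 1.* In iteration $j$, apply Lemma 2 with $\delta'=\delta/(2\ell(j+1)^2)$. All calls succeed with probability at least $1-\delta$, and the cost is as stated. We work on this event.

Fix $j$, and write $\sigma=\sigma_j$, $e=A(x^*-x_j)$ and $g=P(\bar w\circ r)$. The next error is $e-\gamma g$. Each vector $s$ has $\|s\|_1\le(1+\gamma/8)\sigma^2$, so Lemma 1 and convexity give

$$\|g\|^2\le\tfrac{17}{64}\sigma^2\le\sigma^2/3.\tag{2}$$

Put $M_t=PD_tP$, $W_t=e^{L_t}/\operatorname{tr}e^{L_t}$ and $\theta=\gamma/4$. Then $\|M_t\|\le\frac12$. The Golden–Thompson inequality, together with $e^X\preceq I+X+X^2$ for $\|X\|\le1$, gives

$$\operatorname{tr}e^{L_{t+1}}\le\operatorname{tr}e^{L_t}\cdot\exp\big(\theta\langle M_t,W_t\rangle+\theta^2/4\big).$$

Let $\bar M=\frac1\ell\sum_tM_t$. Since $\operatorname{tr}e^{L_1}=m$ and $\operatorname{tr}e^{L_{\ell+1}}\ge e^{\theta\ell\lambda_{\max}(\bar M)}$,

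$$\frac1\ell\sum_t\langle M_t,W_t\rangle\ge\lambda_{\max}(\bar M)-\frac{\log m}{\theta\ell}-\frac\theta4\ge\lambda_{\max}(\bar M)-\frac\gamma8.$$

Assume $\|e\|\le\sigma$. The matrix $\bar M$ vanishes on the nontrivial kernel of $P$, so $\lambda_{\max}(\bar M)\ge0$. Hence $e^\top\bar Me\le\sigma^2\lambda_{\max}(\bar M)$. Also $\langle D_t,\Sigma_t\rangle=\sigma^2\langle M_t,W_t\rangle$ and $Pe=e$. It follows that

$$\frac1\ell\sum_t\langle D_t,\Sigma_t-ee^\top\rangle\ge-\gamma\sigma^2/8.$$

Averaging Lemma 1 over $t$ now gives $2\langle g,e\rangle\ge\gamma\|e\|^2-\gamma\sigma^2/4-\|\xi\|^2$. With (2),

$$\|e-\gamma g\|^2\le(1-\gamma^2)\|e\|^2+\tfrac7{12}\gamma^2\sigma^2+\gamma\|\xi\|^2\le(1-\tfrac5{12}\gamma^2)\sigma^2+\gamma\|\xi\|^2.\tag{3}$$

The right side is at most $\sigma_{j+1}^2$ whenever $\sigma_j^2\ge6\|\xi\|^2/\gamma$. Let $j_0\le\infty$ be the first index at which this condition fails. By induction, the error is at most $\sigma_j$ for all $j\le j_0$.

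For $j>j_0$, inequality (2) still bounds each step. The error is therefore at most

$$\sigma_{j_0}+\frac\gamma{\sqrt3}\sum_{i\ge j_0}\sigma_i\le\sigma_{j_0}\Big(1+\frac8{\sqrt3\,\gamma}\Big)\le13\gamma^{-3/2}\|\xi\|.\qquad∎$$

*Proof of Corollary 1(a), (b).* We use the matrix Chernoff inequality [Tro12]. Let $X$ be a sum of independent positive semidefinite $n\times n$ matrices of norm at most $\mu$, and let $0<u<1$. Then:

- if $\mathbb EX\succeq\lambda I$, then $\Pr(\lambda_{\min}(X)\le(1-u)\lambda)\le ne^{-u^2\lambda/(2\mu)}$;
- if $\mathbb EX\preceq\lambda I$, then $\Pr(\lambda_{\max}(X)\ge(1+u)\lambda)\le ne^{-u^2\lambda/(3\mu)}$.

For (a), we may replace $A$ by an orthonormal basis of its range. Apply the first bound to $X=A_T^\top A_T$, with $\lambda=1-\beta=\frac12+2\gamma$ and $u=\gamma/\lambda$.

For (b), by [Ver18, Theorem 4.6.1], the singular values of any fixed $p$ rows lie within $CK^2(\sqrt n+u)$ of $\sqrt p$, except with probability $2e^{-u^2}$. Take $u=c\sqrt m/K^2$ and $C_K$ large, so that this deviation is at most $\sqrt m/5$. Choose $\beta\le1/25$, depending only on $K$, so that there are at most $e^{u^2/2}$ sets of size $\lfloor\beta m\rfloor$. A union bound gives $\|A_S\|\le\frac25\sqrt m\le\frac12\sigma_{\min}(A)$ for all $|S|\le\beta m$. Thus $\|A_Sx\|^2\le\frac14\|Ax\|^2$ for all $x$. ∎

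Part (c) is proved in Section 4.2.

### 3.3 Analysis of the lifted methods

**Roadmap.** Every update increases $\log\det J$ by a fixed amount, whether or not the equations are correct. Lemma 4 then limits the number of updates. The correct equations keep $\phi^{*\top}J\phi^*$ bounded, so Lemma 5 applies to every resolved row.

#### 3.3.1 Streaming Setting

*Proof of Theorem 2.* Set

$$\Lambda=(k+2)\delta^{-1}(3/\varepsilon)^{2k},\qquad t_0=16N\rho^{-2}\log(16\Lambda/\rho^2).$$

We prove a slightly stronger statement, in which an equation counts as correct whenever

$$|b_t-\langle a_t,x^*\rangle|\le4^{-k}(\Lambda t_0)^{-1/2}.\tag{4}$$

*Number of updates.* By Lemma 3(i), the matrix $X=J^{-1/2}(\alpha G_a-H_{a,b})J^{-1/2}$ has eigenvalue $\alpha$ with multiplicity $k$, one eigenvalue $\alpha-1$, and all others zero. Thus $\operatorname{tr}X=\rho$. Since $\alpha\le2/(k+1)$, we also have $\operatorname{tr}X^2=k\alpha^2+(1-\alpha)^2\le2$.

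The update keeps $J$ positive definite. As $\log(1+u)\ge u-u^2$ for $|u|\le\frac12$, it increases $\log\det J$ by

$$\log\det\big(I+\tfrac\rho4X\big)\ge\frac{\rho^2}4-\frac{\rho^2}8=\frac{\rho^2}8.$$

By Lemma 3(ii), it increases $\operatorname{tr}J$ by at most $\Lambda$. Lemma 4 shows that there are never more than $t_0$ updates. This is the claimed bound on abstentions.

*Accuracy of the lists.* Condition on the past and on an unresolved row $a=a_t$. If (4) holds, then $\Lambda\|v(b_t)-v(\langle a,x^*\rangle)\|^2\le1/t_0$, because $v$ is $4^k$-Lipschitz on $[-2,2]$. Lemma 3(ii) then gives

$$\phi^{*\top}H_{a,b_t}\phi^*\ge\phi^{*\top}G_a\phi^*-1/t_0.$$

This happens with probability at least $\alpha$, and the left side is always nonnegative. Therefore

$$\mathbb E\,\phi^{*\top}(\alpha G_a-H_{a,b_t})\phi^*\le1/t_0.$$

Consequently

$$\phi^{*\top}J\phi^*+1-\frac{\text{number of updates so far}}{t_0}$$

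is a nonnegative supermartingale with initial value at most $k+2$. By Ville's maximal inequality, with probability at least $1-\delta$ we have $\phi^{*\top}J\phi^*\le(k+2)/\delta$ at all times. On that event, Lemma 5 applies to every resolved row. ∎

#### 3.3.2 Matrix Setting

Method 3 reuses equations, so we replace the supermartingale by a bound that holds for all $J$. Define

$$f_J(a)=\mathbf 1\{a\text{ is unresolved}\}\cdot\frac{\phi^{*\top}G_a\phi^*}{\phi^{*\top}J\phi^*}.$$

By Lemma 3(i), $0\le f_J\le1$. Since $V_a\phi^*\ne0$, the unresolved rows are exactly those with $f_J(a)>0$.

**Proposition 1.** Method 3 stops after at most $96N\tau^{-2}\log(96\Lambda/\tau^2)$ updates. Suppose also that

$$\alpha\sum_{i=1}^mf_J(\tilde a_i)-\sum_{i\in T}f_J(a_i)\le\zeta m\qquad\text{for all }J\succ0.\tag{5}$$

Then the final matrix satisfies $\phi^{*\top}J\phi^*\le3(k+1)$.

*Proof.* Put $X=J^{-1/2}MJ^{-1/2}$. By Lemma 3(i), $\|X\|\le1$ and $\|X\|_F\le\alpha\sqrt{k+1}+1\le\sqrt6$. At an update we have $\operatorname{tr}X>\tau$. So $J$ stays positive definite, and $\log\det J$ increases by at least

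$$\eta\tau-6\eta^2-2N\eta\zeta=\tau^2/48.$$

After $j$ updates, $\operatorname{tr}J\le3N+j\Lambda$. Lemma 4 gives the first claim.

For an unresolved row $i\in T$, Lemma 3(ii) gives $\phi^{*\top}H_{a_i,b_i}\phi^*=\phi^{*\top}G_{a_i}\phi^*$. The other matrices $H_{a_i,b_i}$ are positive semidefinite. Thus (5) implies $\phi^{*\top}M\phi^*\le\zeta\,\phi^{*\top}J\phi^*$.

Since $(1-\eta\zeta)(1+\eta\zeta)\le1$, update $j$ increases $\phi^{*\top}J\phi^*$ by at most $(k+1)j^{-2}$. The initial value is at most $k+1$, and $\sum_jj^{-2}\le2$. ∎

*Proof of Theorem 3.* Fix $x^*$ and $\Lambda$. Let $\mathcal S$ be the class of sets $\{a:f_J(a)>u\}$, over all $J\succ0$ and $u\ge0$.

*Complexity of $\mathcal S$.* Take as parameters the entries of $J^{-1}$ and the number $u'=u\,\phi^{*\top}J\phi^*$. A row $a$ belongs to the corresponding set exactly when both of the following hold:

- the $k+1$ elementary symmetric functions of the eigenvalues of $C_a-I/\Lambda$ are nonnegative;
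- $(V_a\phi^*)^\top\operatorname{adj}(C_a)\,V_a\phi^*>u'\det C_a$.

These are $k+2$ polynomial inequalities of degree $O(k^2)$. By [GJ95], a class with $p$ real parameters, defined by a Boolean formula in $q$ polynomial inequalities of degree $d$, has VC dimension at most $2p\log_2(8edq)$. So $\mathcal S$ has VC dimension $\nu=O(N^2\log2k)$, whatever the value of $\Lambda$. Put

$$\Delta=C\sqrt{\frac{\nu\log m+\log(1/\delta)}m}.$$

The hypothesis on $m$ gives $\Delta\le\zeta/2$. Since $f_J=\int_0^1\mathbf 1\{f_J>u\}\,du$, a deviation bound for all sets in $\mathcal S$ also holds for all the functions $f_J$.

*Part (a).* Take $\Lambda=3(k+1)(3/\varepsilon)^{2k}$. By Sauer's lemma, $\mathcal S$ cuts out at most $(m+1)^\nu$ subsets of the fixed rows. Hoeffding's inequality and a union bound give, with probability at least $1-\delta$,

$$\sum_{i:\,a_i\in S}\big(\alpha-\mathbf 1\{i\in T\}\big)\le\Delta m\qquad\text{for all }S\in\mathcal S.$$

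Hence (5) holds. This event does not involve $b$, so it holds against every adversary. By Proposition 1 and Lemma 5, every resolved row receives an accurate list. If $U$ rows are unresolved at the end, then $\operatorname{tr}(J^{-1}M)=\rho U/m$. The stopping rule gives $U\le\tau m/\rho$.

*Part (b).* Apply the Vapnik–Chervonenkis inequality separately to the reference rows and to the rows in $T$. With probability at least $1-\delta$, their empirical measures agree with $\mathcal D$ on all of $\mathcal S$, within $\Delta$ and $\Delta/\sqrt\alpha$ respectively. Since $|T|\ge\alpha m$ and $f_J\ge0$, the left side of (5) is at most $\alpha m(\Delta+\Delta/\sqrt\alpha)\le\zeta m$. So Proposition 1 applies.

Let $U$ be the number of unresolved reference rows at the end. The stopping rule gives $(1+\rho)U/m-1\le\rho/2$, so $U/m\le1-\rho/4$. The set of resolved rows therefore has $\mathcal D$-measure at least $\rho/4-\Delta\ge\rho/8$. Its uniform measure is at least $\rho/(8B)$.

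We now pass from this set to the whole sphere. Let $F(a)=\det C_a$. Entry $(i,j)$ of $C_a$ is homogeneous of degree $i+j$ in $a$, so $F$ is homogeneous of degree $d=k(k+1)$.

Let $t_1=384N\rho^{-2}\log(384\Lambda/\rho^2)$ be the bound on the number of updates. The term $j^{-2}I$ in the update ensures $\|J^{-1}\|\le t_1^2$. Hence $F(a)\le t_1^{2k}/\Lambda$ for every resolved $a$.

Choose $\theta=(\rho/(32B))^{3/2}/(d\sqrt n)$. By Lemma 6, the set where $F\le\theta^d\|F\|_\infty$ has uniform measure at most $\rho/(16B)$, so some resolved row lies outside it. It follows that for every unit vector $a$,

$$\lambda_{\min}(C_a)^{k+1}\le F(a)\le\|F\|_\infty\le\theta^{-d}\,t_1^{2k}/\Lambda.\tag{6}$$

Put $\varepsilon'=27^{-k^4n}\varepsilon$, and choose $\log\Lambda=Ck^6n\log(2B/(\rho\varepsilon))$. Note that $N\le(n+1)^k$ and that $t_1$ grows only logarithmically in $\Lambda$. For $C$ large, (6) therefore gives

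$$\lambda_{\min}(C_a)<\frac{(\varepsilon'/3)^{2k}}{3(k+1)}\qquad\text{for every unit vector }a.$$

By Lemma 5, every list is accurate to $\varepsilon'$. Lemma 7 produces the required vectors.

In both parts, an update takes $\mathrm{poly}(m)$ operations, and Proposition 1 bounds the number of updates. This gives the running times. ∎

## 4 Implementation Considerations

### 4.1 Inexact solves

Theorem 1 remains true if each solve with right-hand side $y$ returns $\tilde x$ with $\|A\tilde x-Py\|\le\omega\|y\|$, where $\omega=m^{-C/\gamma}$.

Errors do not accumulate in $L_t$, because it is defined by the stored diagonal matrix. With $\lambda$ as in Lemma 2, a product with $L_t/2$ is computed with error at most $2\lambda\omega$ times the norm of the input. By induction on the powers, the Taylor sum incurs error at most $e^{\lambda/2}(e^{2\lambda\omega}-1)\|\Omega\|_F$. This is within the tolerance of Lemma 2.

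The last solve of an iteration changes $g$ by at most $\omega\sigma_j$. The gap between $\frac{17}{64}$ and $\frac13$ in (2) absorbs this change in both (2) and (3).

Thus any high-accuracy least-squares solver for $A$ can be used, including input-sparsity solvers [CW13] and Laplacian solvers [ST14]. The matrix never changes, so one preconditioner serves the whole run.

### 4.2 Sampling rows

*Proof of Corollary 1(c).* Sample $m'=\lceil C\gamma^{-2}\kappa^2\log(2n/\delta)\rceil$ equations uniformly with replacement. After whitening by $(A^\top A/m)^{-1/2}$, every row has squared norm at most $\kappa^2$. By the matrix Chernoff inequality, with probability $1-\delta/3$, both of the following hold in these coordinates:

- the normalized Gram matrix of the sample lies between $(1-\gamma/4)I$ and $(1+\gamma/4)I$;
- its correct rows contribute at least $(1-\gamma/4)(\frac12+\gamma)I$.

The sample therefore satisfies Assumption 1 with $\gamma/2$, and its scaled condition number is $O(\kappa)$. Run Method 1 on it with $R=\sqrt{m'}$ for $O(\gamma^{-2}\log(\kappa/\varepsilon))$ iterations.

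For the solves, use the variance-reduced gradient method of [JZ13]. It reduces the expected least-squares suboptimality by a constant factor in $O((m'+\kappa^2)n)$ operations. By Markov's inequality, it reaches accuracy $\omega$ with failure probability $\delta'$ in $O((m'+\kappa^2)n\log(1/(\omega\delta')))$ operations. A union bound over the solves completes the proof. ∎

### 4.3 Initial radius and cost of the lifted update

The size of the corruptions does not appear in Theorem 1. If no bound $R$ is known and $\xi=0$, Assumption 1 allows $R=\sqrt2\|b\|$. The corruptions then affect the iteration count only logarithmically.

Method 2 can store $J^{-1}$ and update it by the Woodbury formula in $O(kN^2)$ operations per row. Below a corruption rate of one half, this is $O(n^2)$, as for recursive least squares.

## 5 Conclusion

Fast recovery from corruption does not require a Gaussian-like matrix. When the correct rows hold a strict spectral majority, a corrupted system can be solved almost as quickly as a least-squares problem. When only a random $\alpha$ fraction of the equations is correct, lists of the optimal size $\lfloor1/\alpha\rfloor$ can be computed for arbitrary rows.

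These results are theoretical. We report no experiments, we have not analyzed floating-point arithmetic for the lifted methods, and the powers of $1/\gamma$, $\log m$ and $N$ are not optimized.

Two questions remain open here. Can the guarantee of Theorem 1 be obtained by a one-pass method with $O(n)$ memory? For which row distributions can the reference sample in Theorem 3(b) be dropped when whole equations are forged?
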